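# Gapped String Indexing from a Sampled Sorted List

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of both trade-offs of Bille, Gørtz, Lewenstein, Pissis, Rotenberg and Steiner for gapped string indexing. We sort the candidate pairs by gap, cut the list into buckets, and store only the first pair of each bucket. The two trade-offs come from two ways of cutting the list. No theorem on 3SUM indexing, range searching or function inversion is assumed.

## 1. Introduction

In *gapped string indexing* we preprocess a string $S$ of length $n$. A query consists of patterns $P_1,P_2$ and an integer interval $[\alpha,\beta]$. It asks for all pairs $(a,b)$ such that $P_1$ occurs at position $a$, $P_2$ occurs at position $b\ge a$, and the *gap* $b-a$ lies in $[\alpha,\beta]$. Let $\mathrm{occ}$ be the number of such pairs. We work on the word RAM, and $\tilde O$ hides factors polylogarithmic in $n$.

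**Theorem** (Bille et al. [3])**.** *For every $0\le\delta\le1$ there is a data structure for gapped string indexing with query time*
$$\tilde O\big(|P_1|+|P_2|+n^\delta(\mathrm{occ}+1)\big)$$
*and with either of the following space bounds:*

*(i) $\tilde O(n^{2-\delta/3})$;*

*(ii) $\tilde O(n^{3-2\delta})$.*

We prove the whole theorem. Our space and query bounds are worst-case, and queries are deterministic and always correct.

### Previous proofs

The original proof [3] reduces strings to set intersection with a range of shifts. It reduces a range to single shifts through approximate queries, and reduces reporting to finding one witness. Part (ii) then follows by tabulation. Part (i) passes through 3SUM indexing [9, 12] to the function inversion theorem of Fiat and Naor [7].

Aronov, Cardinal, Dallant and Iacono [1] shortened the reduction for (i). They treat a query as a three-dimensional box, split it into dyadic boxes, and use Fiat–Naor as a black box.

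Inversion itself has also been simplified. Golovnev, Guo, Peters and Stephens-Davidowitz [8] gave a simpler treatment using shared randomness. Recently, Dinur, Golovnev, Yan and Zhu [6] and, independently, Naor and Sieradzki [15] showed that rainbow tables with pairwise independent hash functions suffice. The paper [6] reports all preimages, and has the best query time we know for space $\tilde O(n^{2-\delta/3})$:
$$\tilde O\big(|P_1|+|P_2|+\min(n^\delta,n^{1/2+\delta/3})+n^{2\delta/3}\,\mathrm{occ}\big).$$

The simplest complete proof of (i) that we can assemble from the literature is the reduction of [1] followed by the reporting theorem of [6]. For (ii) we know only the original proof.

### What is new

Our contribution is a simpler proof, not a better exponent. Earlier proofs invert a function derived from the *value* of a pair's gap, and such a function can have very uneven preimage sizes. We invert the function that sends a pair to its *bucket in sorted order*. This one choice handles gap ranges, repeated gaps and reporting together. We also analyze a rainbow table that keeps only one chain per endpoint, so the query time needs no probabilistic analysis.

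| Task | Using [1] and [6] | Here |
|---|---|---|
| Range of gaps | A third dyadic decomposition | The answer is contiguous in a sorted list |
| Values with many preimages | A table of heavy values and $O(\log n)$ modified functions, each with its own inverter | These do not arise |
| Coverage by chains | Inclusion–exclusion, with a case analysis for pairs of chains | Disjoint events and a union bound |
| Query time | Expected number of false alarms, Markov's inequality, time-outs, independent copies | Count loop iterations |
| Part (ii) | Not obtained | The same list, cut differently |

Several ingredients are borrowed:

- The dyadic blocks of the suffix array and the small/large distinction are from [3].
- McCauley [14] and Bibbens, Borevitz and McCauley [4] truncate a search tree and recover its leaves by inversion. Our buckets apply that idea to a sorted array.
- The statement of the Lemma below is known [4, 11]; we prove it from scratch. Its chains are Hellman's [10], with Oechslin's fresh function at each step [16]. The functions are affine, as in [5, 6, 15].
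- Tables with one chain per endpoint are known in cryptanalysis as perfect tables [2, 16].

## 2. The data structure

Put $T=\lfloor n^\delta\rfloor$.

### From patterns to blocks

Store $S$ and its suffix array [13], which lists the positions of $S$ in lexicographic order of their suffixes. The occurrences of a pattern $P$ fill an interval of this array. Binary search finds the interval in $O(|P|\log n)$ time.

A *block* is the set of entries in a dyadic interval $[i2^h,(i+1)2^h)\subseteq[0,n)$ of the suffix array. Store each block as an increasing array. Call a block *large* if it has more than $T$ elements. There are at most $n/2^h$ blocks of size $2^h$, so
$$\sum_{\text{blocks }A}|A|=O(n\log n),\qquad \#\{\text{large blocks}\}\le 2n/T. \tag{1}$$

Every interval is a disjoint union of $O(\log n)$ dyadic intervals. After replacing $\alpha$ by $\max(\alpha,0)$, a query therefore splits into $O(\log^2 n)$ *block queries* with disjoint answers:

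> Given blocks $A$ and $B$, report all $(a,b)\in A\times B$ with $b-a\in[\alpha,\beta]$.

It suffices to answer a block query with $k$ answers in time $\tilde O(T(k+1))$.

If $|A|\le T$, we *scan*: for each $a\in A$, binary search $B$ for its elements in $[a+\alpha,a+\beta]$. This takes $\tilde O(T+k)$ time. The case $|B|\le T$ is symmetric.

### From blocks to buckets

For each ordered pair $A,B$ of large blocks, sort $A\times B$ by gap, breaking ties by $a$. Cut the list into nonempty runs of consecutive pairs, called *buckets*. The first pair of a bucket is its *leader*. Store only the leaders, in sorted order.

To answer a block query, use binary search to find

- all leaders with gap in $[\alpha,\beta]$, and
- the last leader with gap less than $\alpha$, if there is one.

List the buckets of these leaders and output the pairs with gap in $[\alpha,\beta]$. The answers are contiguous in the sorted list, so no other bucket contains an answer. Each leader of the first kind is itself an answer, so we list at most $k+1$ buckets.

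It remains to choose the cuts so that **a bucket can be listed from its leader in time $\tilde O(T)$**.

### Proof of (ii): cut by gap and position

Split the array $A$ into $\lceil |A|/T\rceil\le 2|A|/T$ pieces of at most $T$ consecutive elements. Put two pairs in the same bucket when they have the same gap and their first coordinates lie in the same piece. By the tie-breaking rule, these buckets are runs of the sorted list.

A leader determines its gap $d$ and its piece. Scanning that piece against $B$ with the range $[d,d]$ lists the bucket in time $\tilde O(T)$.

There are fewer than $2n$ possible gaps, so $A\times B$ has at most $4n|A|/T$ leaders. By (1), the total space is
$$O(n\log n)+O\Big(\frac nT\sum_A\frac{n|A|}{T}\Big)=\tilde O(n^3/T^2)=\tilde O(n^{3-2\delta}).\qquad\square$$

### Proof of (i): cut into equal parts

We use the following lemma, proved in Section 3.

**Lemma.** *Let $t$ and $N$ be powers of two with $4t^3\le N\le n^2$, and let $\mathbb F$ be the field with $N$ elements. Suppose $f:\mathbb F\to\mathbb F$ can be evaluated in $\tilde O(1)$ time and $|f^{-1}(y)|\le t$ for all $y$. Then $\tilde O(N/t)$ additional words suffice to list $f^{-1}(y)$, for any given $y$, in time $\tilde O(t^3)$.*

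Let $t$ be the largest power of two with $t^3\le T$. Large blocks have power-of-two sizes, each at least $2t^3$. Hence $N=|A||B|$ is a power of two with $4t^3\le N\le n^2$. Cut the sorted list into buckets of exactly $t$ pairs, and define
$$f(x)=\text{the leader of the bucket containing }x.$$
We evaluate $f(x)$ by binary search among the leaders.

Identify $A\times B$ with $\mathbb F$, viewed as the bit strings of length $\log_2N$, by concatenating the indices of $a$ in $A$ and of $b$ in $B$. The bucket with leader $y$ is $f^{-1}(y)$, so the Lemma lists it in time $\tilde O(t^3)=\tilde O(T)$.

The leaders and the Lemma's structure take $\tilde O(|A||B|/t)$ words. By (1), the total space is
$$O(n\log n)+\tilde O\Big(\frac1t\sum_{A,B}|A||B|\Big)=\tilde O(n^2/t)=\tilde O(n^{2-\delta/3}).\qquad\square$$

## 3. Proof of the Lemma

With a stored irreducible polynomial, arithmetic in $\mathbb F$ takes $\tilde O(1)$ time. Put $m=N/(4t^2)$, an integer that is at least $t$. Fix $m$ distinct elements of $\mathbb F$ and call them *starts*.

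**One table.** For $j=1,\dots,t$ let $g_j(z)=u_jz+v_j$, where all the $u_j,v_j\in\mathbb F$ are independent and uniform. The *chain* of a start $s$ is defined by
$$y_0=s,\qquad x_j=g_j(y_{j-1}),\qquad y_j=f(x_j)\qquad(j=1,\dots,t).$$
It *visits* $x_1,\dots,x_t$, and its *endpoint* is $y_t$.

For each endpoint that occurs, *keep* one chain with that endpoint, chosen arbitrarily. The table stores the functions $g_j$ and the (endpoint, start) pairs of the kept chains, sorted by endpoint. It takes $O(t+m)=O(m)$ words.

**Searching a table.** Given $y$, do the following for each $j=1,\dots,t$:

1. Set $y_j=y$ and run steps $j+1,\dots,t$ of the recurrence to obtain $y_t$.
2. If $y_t$ is a stored endpoint, recompute its kept chain from the start. Collect that chain's element $x_j$ if $f(x_j)=y$.

This always takes $\tilde O(t^2)$ time, and it collects only elements of $f^{-1}(y)$. If a kept chain visits $x\in f^{-1}(y)$ at step $j$, then iteration $j$ reaches that chain's endpoint and collects $x$.

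**Claim.** *Each fixed $x\in\mathbb F$ is visited by a kept chain with probability at least $1/(16t)$.*

*Proof.* Fix a start $s$ and write $x_j,y_j$ for its chain. The map
$$(u_1,v_1,\dots,u_t,v_t)\mapsto(u_1,x_1,\dots,u_t,x_t)$$
is a bijection of $\mathbb F^{2t}$, since we can recover $v_j=x_j-u_jy_{j-1}$. So $u_1,x_1,\dots,u_t,x_t$ are independent and uniform. In particular, the chain visits $x$ with probability
$$1-(1-1/N)^t\ge t/(2N).$$

Now condition on $x_1,\dots,x_t$. This fixes every $y_j$ and leaves the $u_j$ independent and uniform. Write $x'_j,y'_j$ for the chain of another start. Say that it *interferes* at step $j$ if
$$x'_j\in\{x\}\cup f^{-1}(y_j),$$
which is a fixed set of at most $2t$ elements. If it has not interfered before step $j$, then $y'_{j-1}\ne y_{j-1}$. In that case
$$x'_j=x_j+u_j\,(y'_{j-1}-y_{j-1})$$
is uniform given $u_1,\dots,u_{j-1}$. So this chain first interferes at step $j$ with probability at most $2t/N$. By a union bound over starts and steps, some other chain interferes with probability at most $mt\cdot 2t/N=1/2$.

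Let $E_s$ be the event that the chain of $s$ visits $x$ and no other chain interferes with it. We have shown that $\Pr[E_s]\ge t/(4N)$. When $E_s$ holds, no other chain has the same endpoint, so the chain of $s$ is kept. Also, no other chain visits $x$, so the $m$ events $E_s$ are disjoint. Their union has probability at least $mt/(4N)=1/(16t)$. $\square$

**Many tables.** Build $R=\lceil16t\ln(2N)\rceil$ independent tables. The probability that some $x\in\mathbb F$ is visited by no kept chain of any table is at most
$$N\big(1-\tfrac1{16t}\big)^R\le\tfrac12.$$
Fix tables for which every element is visited by a kept chain. They occupy $O(Rm)=\tilde O(N/t)$ words. Searching all of them and removing duplicates lists exactly $f^{-1}(y)$, in time $\tilde O(Rt^2)=\tilde O(t^3)$.

This proves the Lemma and completes the proof of the Theorem. $\blacksquare$

## 4. Consequences of the same proof

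**Existence queries.** A scan can stop at its first answer. For two large blocks, either some leader is already an answer or at most one bucket must be listed. So both structures decide existence in time $\tilde O(|P_1|+|P_2|+n^\delta)$.

**Faster reporting.** In (i), leaders are exactly $t$ apart, so a block query lists at most $\lceil k/t\rceil+1$ buckets. The query time is therefore
$$\tilde O\big(|P_1|+|P_2|+n^\delta+n^{2\delta/3}\,\mathrm{occ}\big).$$
This matches the improved bound of [6] for $\delta\le3/4$. We do not recover their smaller additive term for $\delta>3/4$.

**Construction time.** By (1), sorting all the products $A\times B$ takes $\tilde O(n^2)$ time. In the Lemma, a sieve finds an irreducible polynomial in $\tilde O(N)$ time. Building the tables and checking that the kept chains visit every element takes $\tilde O(Rmt)=\tilde O(N)$ time. We repeat until the check passes, which takes at most two attempts in expectation. So structure (i) is built in expected time $\tilde O(n^2)$, and structure (ii) in deterministic time $\tilde O(n^2)$.
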